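# Kamp's Theorem for Communicating Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** On words, the modalities *since* and *until* express every first-order property. For message sequence charts, the executions of processes connected by FIFO channels, Bollig, Fortin and Gastin matched first-order logic with a logic of paths. They left open whether finitely many temporal modalities suffice.

We answer this question for every network. Over finite charts, an expressively complete logic with finitely many modalities exists if and only if no connected component of the network has more channels than processes. For existentially bounded charts over any network, one logic is complete for all bounds: since and until along processes, steps along messages, and "somewhere". We also show that Thiagarajan's logic TrPTL is expressively complete over infinite Mazurkiewicz traces, which settles a question going back to 1994.

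The positive results rest on reduction by increasing domains, a method that Esparza, Muscholl and Walukiewicz devised for sound deterministic negotiations. We show that it applies to arbitrary traces and can be carried out inside temporal logic.

## 1. Introduction

A first-order specification of a concurrent system may relate any number of events. A temporal specification speaks about one event at a time, using a fixed stock of modalities. For sequential systems Kamp's theorem [14] says that nothing is lost by this restriction. For concurrent systems the matter is harder, because two causal paths can leave an event, cross different processes, and meet again. A formula that follows each path separately does not see which one arrives first.

For message sequence charts, Bollig, Fortin and Gastin [3] deal with this by giving paths their own syntax. Their star-free propositional dynamic logic is equivalent to first-order logic, but it can test loops along arbitrarily long paths, and so it amounts to infinitely many modalities. They ask whether finitely many are enough. For processes that synchronize by shared actions there is an older question: whether TrPTL [17], whose modalities advance along individual processes, captures first-order logic (see [18, 5]).

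Our starting point is a result in static analysis. Esparza, Muscholl and Walukiewicz [7] show that every reachable circuit of a sound deterministic negotiation has a dominant node, one that involves all the processes of the circuit. Their algorithm goes through the sets $X$ of processes in increasing order, and replaces the parts with domain $X$ by single steps carrying a summary. When the smaller domains have been treated, only two cases remain. One is a single trace. The other is a *replication*, where all processes of $X$ move together and a sequential analysis applies.

In this paper we run this reduction on an execution. The summary is a first-order type, and the sequential analysis is Kamp's theorem. An execution need not have dominant events, so we create them by merging neighbours. The main obstacle is to recognize, by a temporal formula, when two neighbours can be merged.

Our contributions are as follows.

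(1) We prove that since and until along processes, together with "somewhere", express every first-order property of an event in a finite or infinite trace (Theorem 1).

(2) Our main result answers the question of [3]. Over finite charts, a network has a finite complete temporal logic exactly when each component has at most one undirected cycle (Theorem 3). With a channel in each direction between any two processes, the answer is therefore yes for two processes and no for three. Under any existential bound on the channels, the standard modalities are complete for every network (Theorem 2). The positive statements use (1), and the negative one has a separate, arithmetical proof.

(3) We deduce from (1) that TrPTL is expressively complete over infinite traces (Theorem 4).

*Organization of the paper:* Section 2 defines the models and logics. Section 3 presents the reduction. Section 4 treats message passing, and Section 5 treats TrPTL. Proofs not given in the text are in the appendix.

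**Related work.** Complete logics for traces were given by Thiagarajan and Walukiewicz [18], Gastin and Mukund [10], and Diekert and Gastin [5]. Their modalities refer to global configurations or to the causal order across processes. On finite traces, Adsul, Gastin, Sarkar and Weil [2] prove completeness of process-wise since for acyclic architectures. Adsul, Gastin, Kulkarni and Weil [1] capture all regular languages of finite traces by a process-wise logic with regular expressions, which goes beyond first-order logic. The leaves-to-root summaries of Section 5 follow the treatment of acyclic architectures in [15, 2].

Bounded charts were encoded as traces in [16, 11]. That encoding numbers messages modulo the bound, which first-order logic cannot do, so we use a chain of buffers instead. Our quantifier elimination in Section 4.2 is a variant of those in [3, 8]. The idea of replacing a monotone path by a partial bijection also comes from [3].

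In real time, Hirshfeld and Rabinovich [12] use counting properties to rule out finite bases of modalities, and Hunter [13] shows that adding counting makes metric temporal logic complete. Counting is also the crux for networks with one cycle, but there it turns out to have a finite basis.

## 2. Traces and Charts

Let $\mathit{Proc}$ be a finite set of processes, and let each letter $a$ of a finite alphabet have a nonempty domain $\mathit{dom}(a)\subseteq\mathit{Proc}$. A *trace* is a set $E$ of events labelled by letters, with a linear order $<_p$ on each set $E_p=\{e: p\in\mathit{dom}(e)\}$. Each $<_p$ is finite or of type $\omega$, and their union is acyclic. Its transitive closure is the causal order $<$.

A shortest sequence of steps between two events uses each process at most once. So $<$ is first-order definable from the $<_p$, and each set ${\downarrow}e=\{x:x\le e\}$ is finite. We write $e\lessdot e'$, and speak of a *cover*, if $e<e'$ and no event lies strictly between them. The ends of a cover share a process, and are consecutive on every process they share.

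A *network* is a finite directed multigraph whose vertices are processes and whose edges are *channels*. Components and cycles are taken in the undirected sense. Thus a self-loop is a cycle, and so is a pair of channels with the same two ends.

In a *chart*, every event lies on exactly one process, and each $<_p$ is again finite or of type $\omega$. The label of an event gives a letter, its process, and its kind: internal, send on $c$, or receive on $c$. Sends and receives on $c$ lie on its source and target, respectively, and are equal in number. We write $x\lhd y$ if they are the $i$-th send and the $i$-th receive of a channel. The union of $\lhd$ and the $<_p$ must be acyclic.

A chart is *$b$-bounded* if some enumeration of its events respects these relations and never has more than $b$ messages in a channel. This is often called existential boundedness.

### 2.1. Temporal logics

First-order logic (FO) has predicates for the labels, the relations $<_p$ and, on charts, $\lhd$. The causal order is definable in both models.

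A *modality* is an FO formula $\mu(x;X_1,\dots,X_r)$ with additional unary predicates. A *temporal logic* builds formulas from labels, Boolean connectives and given modalities. The formula $\mu(\varphi_1,\dots,\varphi_r)$ holds at $e$ if $\mu(e)$ holds when $X_i$ is the set of events satisfying $\varphi_i$. The logic is *finite* if it has finitely many modalities. It is *complete* over a class if every FO formula with one free variable is equivalent to a temporal formula over that class.

We use the following modalities.

- $\varphi\,\mathsf U_p\,\psi$ holds at $e$ if some $e'>_p e$ satisfies $\psi$ and all $p$-events strictly between them satisfy $\varphi$. It is false outside $E_p$. We write $\mathsf X_p\psi$ for $\bot\,\mathsf U_p\,\psi$.
- $\varphi\,\mathsf S_p\,\psi$ is its mirror image.
- $\Diamond\varphi$ holds if some event satisfies $\varphi$.
- On charts, $\langle\lhd\rangle\varphi$ holds at a send whose receive satisfies $\varphi$, and $\langle\rhd\rangle\varphi$ holds at a receive whose send does.

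We call this logic TL. A formula using only the $\mathsf U_p$ and $\mathsf S_p$ is *local*, and so is the property it defines.

### 2.2. Three facts about words

The *$k$-type* of a structure, possibly with a distinguished element, is its class under equivalence for formulas of quantifier rank $k$. There are finitely many $k$-types, and each is FO-definable.

**(W1)** Over finite words and $\omega$-words, every FO formula with one free variable is equivalent to a formula with strict since and until [14]. On nonempty words, every FO sentence is equivalent to a formula with strict until only, evaluated at the first position [9, 6]. In particular, a property of $p$-events is local if it is FO-definable in the word $E_p$ labelled by local properties.

**(W2)** Consider a concatenation of finitely or $\omega$ many traces, or labelled linear orders, $A_1,A_2,\dots$. Its $k$-type is determined by the $k$-type of the word $w$ that lists the $k$-types of the $A_i$. With a distinguished element $x\in A_i$, it is determined by the $k$-types of $(w,i)$ and $(A_i,x)$. Indeed, in the Ehrenfeucht–Fraïssé game Duplicator chooses a factor by her strategy on words, and then an element by her strategy on that factor.

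**(W3)** Fix $K$ and $i,j\in[0,K]$. The words over $\{-1,0,1\}$ that take a counter from $i$ to $j$ without leaving $[0,K]$ form an FO language. Indeed, every word acts on $[0,K]$ as a partial translation, which is either idempotent or nilpotent. So the language is aperiodic, and the theorem of Schützenberger, McNaughton and Papert applies [6].

## 3. Decomposing Traces

We will merge the events of a trace along covers until every connected component is a single event. Section 3.1 shows that covers can be recognized locally. Section 3.2 gives the order in which to merge.

### 3.1. Recognizing covers

**Example.** Let $a,b,c,d$ have domains $\{1,2\},\{2,3\},\{3,4\},\{4,1\}$. In the trace of $(acbd)^n$, every $a$ is covered by the next $b$. In the trace of $(adcb)^n$ none is, because $a<d<c<b$. Processes 1, 2 and 3 see the same words in both traces, while process 4 sees $(cd)^n$ or $(dc)^n$. So a local test for covers has to carry information over long distances.

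**Lemma 1 (Cover Lemma).** *For every process $p$ there is a local formula $\mathit{cov}_p$ that holds exactly at the $p$-events covered by their $<_p$-successor.*

The proof follows the earliest causal paths that leave $p$ and return to it along a fixed route. Two such paths that wait for the same step will coincide afterwards. Hence only boundedly many distinct returns are outstanding at any time, and (W3) can count them.

### 3.2. Reduction by increasing domains

Fix $k\ge1$. Let $\Gamma$ be the set of $k$-types of nonempty labelled structures in the signature of traces. The domain of a type is the union of the domains of the letters that occur in it. So we can speak of traces over $\Gamma$. The *shape* of a cover $u\lessdot v$ is the pair $(\mathit{dom}(u),\mathit{dom}(v))$.

**Definition 1.** Let $s$ be a trace over $\Gamma$, and let $A\cap B\neq\emptyset$. The *groups* of $s$ are the connected components of the graph whose edges are the covers of shape $(A,B)$. The structure $\mathit{Red}_{A,B}(s)$ has the groups as events, with the process orders inherited from $s$. The label of a group is the type of the concatenation described by its word of labels.

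If $A\ne B$, a group has one or two events. If $A=B$, it is a finite or infinite chain $u_1\lessdot u_2\lessdot\cdots$, the counterpart of a replication in [7].

**Lemma 2.** *Every group meets every process in an interval, and $\mathit{Red}_{A,B}(s)$ is a trace. Each of its covers is the image of a cover of $s$.*

**Lemma 3.** *The following are local properties of an event $u$ of $s$:*

1. *the word of labels of the group of $u$, with $u$ distinguished, has a given $k$-type;*
2. *the group of $u$ satisfies a given local formula in $\mathit{Red}_{A,B}(s)$.*

The order of all loops in the next algorithm is fixed in advance. So the sequence of reductions does not depend on the trace.

**Algorithm 1.** Start with the given trace $t$, each event labelled by its own $k$-type. For every nonempty $X\subseteq\mathit{Proc}$, in order of nondecreasing size:

- (a) apply $\mathit{Red}_{A,B}$ for all $A,B\subsetneq X$ with $A\cup B=X$ and $A\cap B\ne\emptyset$;
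- (b) apply $\mathit{Red}_{X,A}$ and then $\mathit{Red}_{A,X}$, for all nonempty $A\subsetneq X$;
- (c) apply $\mathit{Red}_{X,X}$.

Step (a) creates dominant events, step (b) absorbs their smaller neighbours, and step (c) summarizes the resulting replications.

**Lemma 4.** *Once Algorithm 1 has applied $\mathit{Red}_{A,B}$, no cover of shape $(A,B)$ occurs again. In particular, the final trace has no covers.*

**Example.** Let $c,a,b$ have domains $\{1\},\{1,2\},\{2,3\}$, and consider $(ccab)^\omega$. The round for $\{1\}$ merges each pair $cc$. The round for $\{1,2\}$ absorbs these pairs into the $a$-events. It cannot merge two $a$-events, since a $b$ lies between them. In the last round, steps (a) and (b) produce an infinite chain of events with domain $\{1,2,3\}$, and step (c) turns it into one event.

**Theorem 1.** *TL is complete over finite and infinite traces. Every FO sentence is equivalent to a Boolean combination of formulas $\Diamond\psi$ with $\psi$ local.*

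**Proof.** Let $k\ge1$ bound the quantifier rank, and let $s_0,s_1,\dots$ be the traces produced by Algorithm 1 from $t$. Each event of $s_i$ stands for a *block* of events of $t$. By Lemma 2, blocks meet processes in intervals, ordered as in $s_i$. So a new block is the concatenation of the blocks in its group. By (W2), the label of an event is always the $k$-type of its block.

Let $B_i(e)$ be the block of $e$ in $s_i$. We claim that, for every type $\theta$, the property "$(B_i(e),e)$ has type $\theta$" is local in $t$. This is clear for $i=0$. By (W2), the type of $(B_{i+1}(e),e)$ is determined by that of $(B_i(e),e)$ and by the type of the word in Lemma 3(1), for $u=B_i(e)$. The latter is local in $s_i$. Applying Lemma 3(2) $i$ times makes it local in $t$, which proves the claim.

By Lemma 4, the final blocks have pairwise disjoint domains. So their types are distinct, and $t$ is their disjoint union. The type of $t$ is therefore determined by the set of types of the final blocks, which formulas $\Diamond\psi$ describe. The type of $(t,e)$ is determined by this set and the type of the final block of $e$ with $e$ distinguished. ∎

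## 4. Message Passing

### 4.1. Bounded channels

A channel of capacity $b$ behaves like a chain of $b$ processes, each holding at most one message. This turns a bounded chart into a trace. The modalities of the added processes can be simulated on the sender, so the resulting logic does not depend on $b$.

**Theorem 2.** *For every network and every $b\geq1$, TL is complete over finite and infinite $b$-bounded charts.*

### 4.2. Networks with one cycle

For the rest of Section 4, charts are finite and channels are unbounded.

**Lemma 5.** *Over a network that is a tree, every chart is $1$-bounded. Moreover, there is an FO-definable linear order $\sqsubseteq$ on its events that extends every $<_p$, and such that $\lhd$ is FO-definable from $\sqsubseteq$ and the labels.*

Consider a connected network with exactly one cycle, and choose a channel $c$ on the cycle. Erasing the message edges of $c$ leaves a chart over a tree, to which Lemma 5 applies. The original chart is then FO-interdefinable with the word $(E,\sqsubseteq)$ equipped with one increasing partial injection $f$, which maps the sends on $c$ to their receives.

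We add to TL two modalities, one for each $g\in\{f,f^{-1}\}$:
$$\mathsf P_g\,\varphi\ \text{ holds at }x\quad\text{iff}\quad\text{some }z\text{ satisfying }\varphi\text{ has }z\sqsubseteq x\sqsubset g(z).$$
A set of events, given for every chart, is *definable* if one formula of this finite logic defines it in all charts. An integer-valued function on events is *definable* if, for each $j$, the set where it is at least $j$ is definable.

Definable sets are closed under images by $f$ and $f^{-1}$, using the message modalities. We also have:

**(D)** Every set that is FO-definable from $\sqsubseteq$ and definable sets is definable.

To see this, add the given sets to the labels and apply Theorem 2 to the chart over the tree. In the resulting formula, substitute the definitions of the sets and restrict the message modalities to channels other than $c$.

The modality $\mathsf P_g$ only tests whether a marked message is pending. The next lemma says that it can also count such messages up to any threshold.

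**Lemma 6 (Counting Lemma).** *If $A$ is definable and $g\in\{f,f^{-1}\}$, then the function*
$$n_{g,A}(x)=|\{z\in A: z\sqsubseteq x\sqsubset g(z)\}|$$
*is definable.*

A bounded counter can follow $n_{g,A}$ while it is small, but loses track when it grows. The proof recovers the value at the bottom of every sufficiently deep valley.

For sets $A,B$ let
$$\delta_{A,B}(x)=|\{z\in A:z\sqsubseteq x\}|-|\{z\in B:z\sqsubseteq x\}|.$$
Write $A\approx B$ if $|\delta_{A,B}|$ has a bound independent of the chart. A *short map* is an increasing partial injection $S$ that is FO-definable from $\sqsubseteq$ and definable sets, and satisfies $\operatorname{Dom}S\approx\operatorname{Im}S$. A *path* is a composition of short maps, $f$ and $f^{-1}$. With a path $F$ we associate the relation
$$R_F(x,y)\quad\text{iff}\quad x\sqsubseteq z\text{ and }F(z)\sqsubseteq y\text{ for some }z\in\operatorname{Dom}F.$$

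**Lemma 7.** *For every path $F$, the sets $\operatorname{Dom}F$, $\operatorname{Im}F$ and $\{x:R_F(x,x)\}$ are definable.*

**Lemma 8.** *Every FO formula with free variables among $x_1,\dots,x_r$, where $r\ge1$, is equivalent to a positive Boolean combination of conditions $x_i\in C$ and $R_F(x_i,x_j)$, with $C$ definable and $F$ a path.*

For $r=1$, these two lemmas show that the extended logic is complete.

### 4.3. Networks with two cycles

Suppose that some component has more channels than processes. Choose a spanning tree of it and two further channels $c,c'$. For $m\ge1$, the chart $M_m$ consists of *rounds* $1,\dots,2m$. Round $i$ contains, in a fixed order:

- first, one internal event on each process of the component;
- for each tree channel, a send followed by its receive;
- if $i\le m$, a send on $c$ and a send on $c'$;
- if $i>m$, a receive on $c$;
- if $i$ is even, a receive on $c'$.

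All events carry the same letter. The messages sent on $c$ and $c'$ in round $i$ arrive in rounds $i+m$ and $2i$, respectively.

Being in the same round is FO-definable: internal events delimit the rounds on each process, and tree messages align the rounds of neighbours. So for each $n\geq1$ there is a sentence $\Phi_n$ saying that, from some round, following $c'$ exactly $n$ times and following $c$ once lead to the same round. This means $2^ni=i+m$. For a solution $i$ we have $2^{n-1}i\le m$, so the required sends exist. Hence
$$M_m\models\Phi_n\quad\text{iff}\quad 2^n-1\text{ divides }m.\tag{1}$$
A finite logic, on the other hand, is sensitive to only finitely many primes.

**Lemma 9.** *For every finite temporal logic there is an even $d\geq 2$ with the following property. For every formula $\varphi$ there are powers $P,Q$ of $d$ such that, for all large $u$, the truth value of $\varphi$ at the first event of a fixed process of the component is the same in $M_{Pu}$ and $M_{P(u+Q)}$.*

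We can now state the main result.

**Theorem 3.** *A network has a finite temporal logic that is complete over its finite charts if and only if no connected component has more channels than processes. In that case, TL with two additional unary modalities per cycle is complete. Otherwise every finite temporal logic fails to express some FO sentence.*

**Proof.** Suppose the condition holds. Each component is then a tree or has exactly one cycle. Trees are covered by Lemma 5 and Theorem 2, and the other components by Lemmas 7 and 8.

A chart is the disjoint union of its restrictions to the components. So its $k$-type with a distinguished event is determined by the $k$-types of these restrictions, one of them with that event distinguished. The modality $\Diamond$ gives access to the other restrictions and detects the empty ones.

Suppose the condition fails. Take a finite logic and the number $d$ from Lemma 9. Choose a prime $\ell$ not dividing $d$, and put $n=\ell-1$, so that $\ell$ divides $2^n-1$. Assume that $\varphi$ expresses $\Phi_n$, take its $P,Q$, and let $u$ be a large multiple of $2^n-1$. By (1), $M_{Pu}$ satisfies $\Phi_n$. But $\ell$ does not divide $P(u+Q)$, so $M_{P(u+Q)}$ does not. This contradicts Lemma 9. ∎

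## 5. The Logic TrPTL

We return to traces. The formulas of TrPTL [17], without atomic propositions, are built from $\top$, Boolean connectives, $\langle a\rangle_p\alpha$ for $p\in\mathit{dom}(a)$, and $\alpha\,\mathcal U_p\,\beta$. They are evaluated at finite downward closed sets $C$ of events.

Let $e_1,e_2,\dots$ be the $p$-events outside $C$, in order. Put $C_i={\downarrow}e_i$, and let $C_0$ be the downward closure of $C\cap E_p$. Then:

- $C\models\langle a\rangle_p\alpha$ if $e_1$ exists, has label $a$, and $C_1\models\alpha$;
- $C\models\alpha\,\mathcal U_p\,\beta$ if, for some $j\ge0$, we have $C_j\models\beta$ and $C_i\models\alpha$ for all $i<j$.

A formula defines the set of traces in which it holds at $\emptyset$.

To reach this logic from Theorem 1, we must remove since. A *future formula* is a local formula without any $\mathsf S_p$. An *initial statement* is a Boolean combination of assertions "the first $p$-event exists and satisfies $\psi$", where $\psi$ is a future formula.

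**Lemma 10.** *For every local formula $\varphi$, the sentence $\Diamond\varphi$ is equivalent to an initial statement.*

The reason is that a local formula never checks whether two paths meet. It therefore has the same meaning after the processes are unfolded into a tree. On a tree, summaries can be passed from the leaves to the root.

**Theorem 4.** *A set of infinite traces is definable in TrPTL if and only if it is definable in FO.*

**Proof.** Starting from $\emptyset$, the semantics of TrPTL visits only $\emptyset$ and sets ${\downarrow}e$. So it translates directly into FO.

For the converse, Theorem 1 and Lemma 10 reduce the task to initial statements. For a future formula $\psi$ and a letter $a$, we construct $\psi^a$ such that an $a$-labelled event $e$ satisfies $\psi$ iff ${\downarrow}e\models\psi^a$. Write
$$N_p\psi=\bigvee_{a:\ p\in\mathit{dom}(a)}\langle a\rangle_p\psi^a.$$
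Letters translate to $\top$ or $\bot$, and Boolean connectives are kept. We let $(\varphi\,\mathsf U_p\,\psi)^a$ be $(N_p\varphi)\,\mathcal U_p\,(N_p\psi)$ if $p\in\mathit{dom}(a)$, and $\bot$ otherwise.

By induction, $N_p\psi$ holds at $C$ iff the first $p$-event outside $C$ exists and satisfies $\psi$. This proves the translation correct. Taking $C=\emptyset$ gives the initial statements. ∎

## 6. Conclusions

Reduction by increasing domains was introduced to make the analysis of a concurrent model as easy as that of a sequential one. It does the same for expressiveness: it lifts Kamp's theorem from words to traces, and from there to bounded message passing. With unbounded channels, a finite basis of modalities survives one cycle per component and no more.

Two questions remain. The positive half of Theorem 3 is proved for finite charts only, and it would be natural to extend it to infinite ones. Also, our translations invoke Kamp's theorem repeatedly and produce very large formulas. We do not know whether the complete local logics of [5, 10] have elementary translations into TrPTL.

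## Appendix

### Proofs from Section 3

**Proof of Lemma 1.** A *route* is a sequence $q_1,\dots,q_r$ of processes with $2\le r\le|\mathit{Proc}|$. Given a route, put $q_0=q_{r+1}=p$ and $A_j=E_{q_j}\cap E_{q_{j+1}}$ for $0\le j\le r$. For $x\in A_0$ and $y\in A_r$, write $x\leadsto y$ if there are $x_j\in A_j$ with
$$x\le x_0<x_1<\dots<x_r\le y.$$
Let $F(x)$ be the least $y$ with $x\leadsto y$, and $G(y)$ the greatest $x$ with $x\leadsto y$, when these exist.

Since $A_{j-1}\cup A_j\subseteq E_{q_j}$ is a chain, $F(x)$ can be computed greedily: $x_0=x$, and $x_j$ is the least element of $A_j$ above $x_{j-1}$. The map $G$ is computed symmetrically.

*Routes detect non-covers.* Let $e,e'$ be consecutive on $p$. We claim that $e\lessdot e'$ fails iff $F(e)=e'$ for some route. If $F(e)=e'$, then $e<x_1<e'$.

Conversely, suppose $e\lessdot e'$ fails. Take a shortest chain $e=y_0<\dots<y_r=e'$ with $r\ge2$ in which $y_{j-1},y_j$ share a process $q_j$. Its inner events are not on $p$. The processes $q_1,\dots,q_{r-1}$ are distinct, since $q_i=q_j$ with $i<j<r$ would let us delete $y_i,\dots,y_{j-1}$. So $r\le|\mathit{Proc}|$. For this route $e<F(e)\le e'$, and hence $F(e)=e'$.

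*A bijection.* Fix a route, and let $Z=\operatorname{Im}G$ and $I=\operatorname{Im}F$. Both are subsets of $E_p$. The greedy description shows that they are local: $I=I_r$ and $Z=Z_0$, where
$$I_0=A_0,\qquad I_j=A_j\wedge(\neg A_j\ \mathsf S_{q_j}\ I_{j-1}),$$
$$Z_r=A_r,\qquad Z_{j-1}=A_{j-1}\wedge(\neg A_{j-1}\ \mathsf U_{q_j}\ Z_j).$$
If $z=G(y)$, then $F(z)\le y$, and so $z\le G(F(z))\le G(y)=z$. Symmetrically, $F(G(y))=y$ for $y\in I$. Thus $F$ is an increasing bijection from $Z$ to $I$.

*A bounded counter.* For $e\in E_p$ let
$$c(e)=|Z\cap{\downarrow}e|-|I\cap{\downarrow}e|=|\{z\in Z:z\le e<F(z)\}|.$$
Take a counted $z$ with greedy sequence $z_0,\dots,z_r$, and let $j$ be least with $z_j\not\le e$. Then $1\le j\le r$. Every element of $A_j$ below $z_j$ is at most $z_{j-1}$, and hence at most $e$. So $z_j$ is the least element of $A_j$ outside ${\downarrow}e$.

Thus $j$ determines $z_j$, then $F(z)$, and then $z$. It follows that $0\le c(e)\le r$. By (W3) and (W1), the property $c(e)=1$ is local.

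*The test.* For consecutive $p$-events $e,e'$, we claim that
$$F(e)=e'\quad\text{iff}\quad e\in Z,\ \ e'\in I,\ \ c(e)=1.$$
If $F(e)=e'$, then $e'\in I$ and $e\le G(e')<e'$, so $e=G(e')\in Z$. Every smaller $z\in Z$ has $F(z)\le e$, so $c(e)=1$. Conversely, let $e'=F(z)$ with $z\in Z$. Both $z$ and $e$ are counted by $c(e)$, so $z=e$.

We take for $\mathit{cov}_p$ the conjunction of $\mathsf X_p\top$ and, over all routes, of $\neg(Z\wedge\mathsf X_pI\wedge[c=1])$. ∎

**Proof of Lemma 2.** Groups are convex. This is clear for singletons and covers. For a chain with domain $X$, suppose $u_i<v\le u_j$. The first cover on a chain of covers from $u_i$ to $v$ goes to the successor of $u_i$ on some process of $X$, which is $u_{i+1}$. So $u_{i+1}\le v$, and by induction $v$ is in the group.

By convexity, groups meet processes in intervals. The inherited process orders are therefore linear, and finite or of type $\omega$.

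Fix $p\in A\cap B$. Every group with more than one event is an interval of $E_p$. Suppose the quotient has a simple cycle. It must contain such a group, since $s$ is acyclic. By convexity, it must contain at least two. If $H,H'$ are successive such groups on the cycle, some event of $H$ is below some event of $H'$, so $H$ precedes $H'$ on $p$. This cannot hold all the way around the cycle.

Finally, let $H\lessdot H'$ in the quotient. These groups share a process, so there is a chain of covers of $s$ from an event of $H$ to an event of $H'$. Its image contains only $H$ and $H'$. One of its covers therefore goes from $H$ to $H'$. ∎

**Proof of Lemma 3.** Fix $p\in A\cap B$. Events outside $E_p$ form singleton groups. A $p$-event is in the same group as its $p$-successor iff it satisfies
$$[\mathit{dom}=A]\wedge\mathit{cov}_p\wedge\mathsf X_p[\mathit{dom}=B].$$
In the word $E_p$ labelled by this local property, being in the same group is FO-definable. So (W1) gives (1). It also gives a local formula $\mathit{some}(\chi)$, saying that an event of the current group satisfies the local formula $\chi$, and a local formula $\mathit{fst}_q$, saying that the current event is the first $q$-event of its group.

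For (2), we translate each local $\psi$ to a formula $\hat\psi$ on $s$. Letters are handled by (1) and (W2), and Boolean connectives are kept. The events satisfying $\mathit{fst}_q$ represent the $q$-events of the quotient, in order. So we translate $\varphi\,\mathsf U_q\,\psi$ to
$$\mathit{some}\Big(\mathit{fst}_q\wedge\big((\mathit{fst}_q\to\hat\varphi)\ \mathsf U_q\ (\mathit{fst}_q\wedge\hat\psi)\big)\Big),$$
and likewise for $\mathsf S_q$. ∎

**Proof of Lemma 4.** We use induction on the reductions. Consider $\mathit{Red}_{A,B}$ in the round for $X=A\cup B$. By Lemma 2, a new cover comes from an old cover between different groups. The old shape is neither $(A,B)$ nor a shape treated earlier. So we are done unless the shape has changed, in which case the domain of an end has grown to $X$.

In step (a), no shape with a component $X$ has been treated yet.

In step (b), the treated shapes with a component $X$ have a proper subset of $X$ as their other component. If the new cover had such a shape, both ends of the old cover would have had domains properly contained in $X$. All such shapes were treated in step (a) or in earlier rounds, a contradiction.

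In step (c), no domain changes.

The ends of a cover have intersecting domains, so every possible shape is eventually treated. ∎

### Proofs from Section 4

**Proof of Theorem 2.** For each channel $c$, add processes $c_1,\dots,c_b$, called *cells*. For a message with send $x_0$ and receive $x_b$, add events $x_1,\dots,x_{b-1}$, labelling $x_j$ by $(c,j)$. Cell $c_j$ takes part in $x_{j-1}$ and then in $x_j$, and handles messages in their sending order.

The result is a trace. Indeed, take an enumeration witnessing the bound. After each event, move all pending messages as far along their cells as possible, with at most one message per cell. The first cell is then free before every send, and the oldest message is in the last cell before every receive. This gives an enumeration compatible with all process orders.

The chart is FO-definable in this trace, since $x_j$ is the $c_j$-successor of $x_{j-1}$. By Theorem 1, it remains to translate TL from the trace back to the chart. By induction on $\varphi$, we construct a formula giving its value at the original events, and formulas $\varphi^{c,j}$, for $0\le j\le b$, giving at a send $x_0$ its value at $x_j$. Values at $x_b$ are transferred between send and receive by the message modalities.

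Letters and Boolean connectives are immediate, and $\Diamond$ becomes a finite disjunction. A modality of an original process is unchanged at original events, and false at added ones.

A modality of $c_j$ is false except at events $x_{j-1}$ and $x_j$. The word of $c_j$ is the sequence of sends on $c$ with every position doubled. So the two values are FO properties of $x_0$ in the word of the sender, labelled by the formulas $\psi^{c,j-1}$ and $\psi^{c,j}$ for the arguments $\psi$. They are expressible by (W1). ∎

**Proof of Lemma 5.** We enumerate the events so that each send is immediately followed by its receive. If some process starts with an internal event, output and remove it. Otherwise, let each nonempty process point to the channel of its first event. Both ends of that channel are nonempty processes. A nonempty forest has fewer edges than vertices, so two processes point to the same channel. Their first events form a message, which we output and remove. Repeating this proves $1$-boundedness.

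We build $\sqsubseteq$ by adding processes one at a time, starting with the order of a root. Let the next process $q$ be attached by a channel $c$ to an earlier process $p$. Cut $E_q$ just before each of its $c$-events. Put the initial piece before all old events. Put every other piece immediately after the partner, on $p$, of its first event.

An old event $x$ precedes $y\in E_q$ iff there is a $c$-event at or before $y$ on $q$, and $x$ is at or before the partner of the last such event. So the order stays FO-definable. The partner of a $c$-event of $p$ is the next $c$-event of $q$ in this order, and later insertions preserve this. ∎

**Proof of Lemma 6.** For $z\in\operatorname{Dom}g$, monotonicity shows that $z\sqsubset g(z)$ iff $\mathsf P_g\top$ holds at $z$. So we may restrict $A$ to such $z$. Write $n=n_{g,A}$. Starting from $0$, this function increases by one at the events of $A$, decreases by one at those of $g(A)$, and ends at $0$. The events counted by $n(x)$ are the last $n(x)$ elements of $A$ at or before $x$.

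Fix $N\geq1$. We define the sets $\{x:n(x)=j\}$ for $j<N$. Call $x$ a *valley* if there are $y\sqsubset x\sqsubset y'$ such that
$$n(y)=n(y')=n(x)+N,\qquad n>n(x)\text{ on }[y,x),\qquad n\ge n(x)\text{ on }[x,y'].$$
For the nearest witnesses, $n-n(x)$ stays in $[0,N]$ on $[y,y']$. So valleys are definable by (W3) and (D).

*Valleys are far apart.* If $x\sqsubset x'$ are valleys, then $(x,x']$ contains at least $N$ elements of $A$. Indeed, if $n(x)\le n(x')$, the left witness of $x'$ lies after $x$. Otherwise the right witness of $x$ lies before $x'$. In both cases $n$ reaches $n(x)+N$ between $x$ and $x'$.

*Reading the value at a valley.* For $1\le j\le N$, let $A_j$ contain, for each valley, the $j$-th last element of $A$ at or before it, if there is one. This set is definable by (D). We claim that, at a valley $x$,
$$n(x)\ge j\quad\text{iff}\quad\mathsf P_gA_j\text{ holds at }x.$$
From left to right, use the element contributed by $x$. Conversely, let $z\sqsubseteq x\sqsubset g(z)$, where $z$ is contributed by a valley $x'$. If $x\sqsubset x'$, the previous paragraph gives $x\sqsubset z$, which is false. So $x'\sqsubseteq x$. Then $[z,x]$ contains at least $j$ elements of $A$, all counted by $n(x)$.

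*Reading the value elsewhere.* Call the first event, the last event, and the valleys with $n<N$ *anchors*. The anchors and their values are definable, and these values are at most $N$.

Suppose $n(x)<N$, and let $J$ be the maximal interval around $x$ on which $n\le2N$. If $J$ contains neither the first nor the last event, then $n=2N$ at both its ends, and the leftmost minimum of $n$ on $J$ is a valley with value below $N$. So $J$ always contains an anchor.

Hence, for $j<N$, we have $n(x)=j$ iff a counter started at some anchor with its value, and run forwards or backwards to $x$, stays in $[0,2N]$ and arrives with value $j$. This is definable by (W3) and (D). ∎

**Proof of Lemma 7.** Images and preimages of definable sets under each factor of $F$ are definable. So are, therefore, $Z_0=\operatorname{Dom}F$ and its successive images $Z_1,\dots,Z_r=\operatorname{Im}F$.

For a short map $S$, monotonicity shows that $|\delta_{\operatorname{Dom}S,\operatorname{Im}S}(x)|$ counts the pairs $(z,S(z))$ with exactly one member at or before $x$. Restricting $S$ cannot increase this number. So each step of our sequence either satisfies $Z_i\approx Z_{i+1}$, or has the form $Z_{i+1}=g(Z_i)$ with $g\in\{f,f^{-1}\}$ and $Z_i\subseteq\operatorname{Dom}g$.

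If both $f$ and $f^{-1}$ occur, the sequence has a portion
$$A,\quad g(A)\approx\dots\approx g(B),\quad B$$
with $A,B\subseteq\operatorname{Dom}g$. Since $g$ is increasing, every nonzero value of $\delta_{A,B}$ is a value of $\delta_{g(A),g(B)}$. So $A\approx B$, and we replace the portion by one step. Repeating this leaves steps for at most one $g$.

Now $\delta_{Z_0,Z_r}$ is the sum of the functions $\delta$ of the remaining steps. Those of the $\approx$-steps are bounded, and definable by (W3) and (D). The others have the form
$$\delta_{A,g(A)}=n_{g,A}-n_{g^{-1},g(A)}.$$
We cannot have both $z\sqsubseteq x\sqsubset g(z)$ and $g(z')\sqsubseteq x\sqsubset z'$, because $g$ is increasing. So at each $x$, either all terms $n_{g,\cdot}$ vanish or all terms $n_{g^{-1},\cdot}$ do. The unbounded terms therefore never cancel each other. Comparing the sum with a constant then needs only finitely many thresholds of each term, and Lemma 6 shows that $\delta_{Z_0,Z_r}$ is definable.

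Finally, $F$ maps the $i$-th element of $Z_0$ to the $i$-th element of $Z_r$. So $R_F(x,x)$ holds iff $\delta_{Z_0,Z_r}(x)<0$, or $x\in Z_0$ and $\delta_{Z_0,Z_r}(x)=0$. ∎

**Proof of Lemma 8.** We work in the signature with $\sqsubseteq$ and $f$. The order is $R_{\mathrm{id}}$, and equality is a conjunction of two inequalities. The atom $f(x)=y$ is equivalent to
$$x\in\operatorname{Dom}f\ \wedge\ y\in\operatorname{Im}f\ \wedge\ R_f(x,y)\ \wedge\ R_{f^{-1}}(y,x).$$

*Negation.* Let $z_1\sqsubset\dots\sqsubset z_l$ enumerate $\operatorname{Dom}F$. Then $R_F(x,y)$ fails iff one of the following holds:

- no element of $\operatorname{Dom}F$ is at or after $x$;
- no element of $\operatorname{Im}F$ is at or before $y$;
- $z_i\sqsubset x$ and $y\sqsubset F(z_{i+1})$ for some $1\le i<l$.

The first two are definable conditions on one variable. The third is $R_G(y,x)$, where $G$ applies in turn the successor map, $F^{-1}$, the predecessor map within $\operatorname{Dom}F$, and the successor map. Inverses of short maps are short, so $G$ is a path.

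*Composition.* Given paths $F,G$, let $S$ consist of the pairs $(v,w)\in\operatorname{Im}F\times\operatorname{Dom}G$ with $v\sqsubseteq w$ for which $[v,w]$ is minimal under inclusion. This is an FO-definable increasing partial injection. If $v\sqsubseteq x\sqsubset w$ for such a pair, then $v$ is the last element of $\operatorname{Im}F$ at or before $x$. So at most one pair crosses $x$, and $S$ is short. Every interval from $\operatorname{Im}F$ to $\operatorname{Dom}G$ contains a minimal one, which gives
$$\exists y\,\big(R_F(x,y)\wedge R_G(y,x')\big)\quad\text{iff}\quad R_{G\circ S\circ F}(x,x').$$
To require $y\in C$ as well, compose $R_F$, $R_{\mathrm{id}_C}$ and $R_G$, where $\mathrm{id}_C$ is the identity on $C$.

*Quantification.* It suffices to eliminate $\exists y$ from a conjunction of conditions involving $y$. By Lemma 7, those that involve only $y$ amount to $y\in C$ for a definable $C$. The conditions $R_F(x_i,y)$ define final segments for $y$, and the conditions $R_G(y,x_j)$ define initial segments.

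Each of these two families is nested. So a common solution exists in $C$ iff one exists for every pair of a final and an initial segment. Each pair is handled by composition. If a family is empty, we get conditions on at most one variable. They say that the domain or image of a path has an element on a given side of that variable, or that $C$ is nonempty. These are definable by (D). ∎

**Proof of Lemma 9.** An event of $M_m$ is a pair $(\sigma,i)$, where $i$ is its round and $\sigma$ is one of finitely many roles within a round. Existence of events, labels, process orders and messages are described by Boolean combinations of congruences modulo $2$ and integer linear inequalities in $m$ and the round numbers. Round numbers have coefficients of absolute value at most $2$.

For each modality and each role of its free variable, we thus obtain a prenex formula over $\mathbb Z$, with parameter $m$ and unary predicates for the arguments. There are finitely many such formulas. Let $k$ bound their numbers of quantifiers, and put
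$$h_0=2,\qquad h_{l+1}=2h_l\cdot h_l!,\qquad d=h_k!.$$

Call a quantifier-free formula in round variables and a parameter $u$ *$h$-simple* if it is a Boolean combination of:

- integer linear inequalities in which round variables have coefficients of absolute value at most $h$;
- integer linear congruences whose moduli divide a power of $d$.

The constants and the coefficient of $u$ are unrestricted.

*One quantifier.* For $l<k$, eliminating a round variable $y$ from an $h_l$-simple formula gives an $h_{l+1}$-simple formula. To see this, follow Cooper's procedure [4]. Put $L=h_l!$. Scale every inequality containing $y$ so that its coefficient is $\pm L$, and multiply every congruence, including its modulus, by $L$. Replace $Ly$ by $y'$ and add the condition $L\mid y'$.

Remove negations of inequalities, and call the result $\theta$. Its inequalities involving $y'$ have the form $y'\ge\tau$ or $y'\le\tau$. If $D$ is the least common multiple of its moduli, then $\exists y'\,\theta$ is equivalent to
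$$\bigvee_{0\le j<D}\Big(\theta_{-\infty}(j)\ \vee\bigvee_{\tau\text{ a lower bound}}\theta(\tau+j)\Big),$$
where $\theta_{-\infty}$ makes lower bounds false and upper bounds true. In the inequalities, round variables now have coefficients of absolute value at most $2Lh_l$. All moduli divide a power of $d$, since $L$ divides $d$.

*Induction on formulas.* We claim that for every temporal formula $\varphi$ there is a power $P$ of $d$ such that, for each $\sigma$, the condition "$(\sigma,i)$ is an event of $M_{Pu}$ satisfying $\varphi$" is $1$-simple in $i$ and $u\ge1$. Substituting $du$ for $u$ shows that $P$ may always be replaced by a larger power. So labels and Boolean connectives are immediate.

For a modality, choose a common $P$ for its arguments, and substitute their descriptions into its prenex formulas. The matrices are $h_0$-simple. Eliminating at most $k$ quantifiers leaves inequalities
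$$\gamma i+\alpha u+\beta\ge0\qquad\text{with }|\gamma|\le h_k.$$
Substitute $du$ for $u$. If $\gamma\ne0$, it divides $d$, so we can divide the inequality by $|\gamma|$ and round the constant down. The result is $1$-simple, which proves the claim.

Finally, fix $i=1$. For large $u$ all inequalities have constant truth values, and the congruences have a common period $Q$ that is a power of $d$. ∎

### Proofs from Section 5

**Proof of Lemma 10.** It suffices to express "some $p$-event satisfies $\varphi$" for a fixed $p$. Let $D$ be the modal depth of $\varphi$. Consider the tree of sequences $v$ of processes that start with $p$ and have length at most $D+1$. Write $E_v$ for the events of the last process of $v$.

*Unfolding.* From the leaves upwards, we define a labelled linear order $W_v$. Its positions are the pairs $(w,e)$, where $w$ is $v$ or a descendant of $v$, and $e\in E_w$. Such a position is labelled by $w$ and the letter of $e$.

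For a child $vq$ of $v$, cut $W_{vq}$ just before each position $(vq,e)$ with $e\in E_v\cap E_q$. This gives a possibly empty head $H_{vq}$, and a piece $H_{vq,e}$ starting at each such position. For $e\in E_v$, let $L_{v,e}$ be the position $(v,e)$ followed by the pieces $H_{vq,e}$ for $q\in\mathit{dom}(e)$, in a fixed order.

The order $W_v$ consists of the heads $H_{vq}$, in a fixed order, followed by the $L_{v,e}$ in the order of $E_v$. At a leaf there are no heads or pieces. Heads and pieces may be infinite, which (W2) allows.

The inclusion of $W_{vq}$ in $W_v$ preserves order. So in $W_p$, the positions labelled $v$ are ordered as $E_v$. Moreover, for $e\in E_v\cap E_q$, the position $(vq,e)$ is the first one labelled $vq$ after $(v,e)$.

It follows by induction that, for a subformula $\chi$ of depth at most $D+1-|v|$, the truth of $\chi$ at $e$ is an FO property of $(v,e)$ in $W_p$. Indeed, to evaluate $\mathsf U_q$ or $\mathsf S_q$, we check that $q\in\mathit{dom}(e)$, move to $(vq,e)$, and quantify over positions labelled $vq$. So for some $k$, the $k$-type of $W_p$ determines whether some $p$-event satisfies $\varphi$.

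*Summaries.* We show, from the leaves upwards, that:

1. each possible type of $L_{v,e}$ is described by a future formula at $e$;
2. for a non-root $w$, each possible type of $H_{w,e}$ is described by a future formula at $e$;
3. each possible type of $H_w$, for a non-root $w$, and of $W_p$ is described by an initial statement.

Item 1 follows by (W2) from item 2 for the children of $v$.

For item 2, let $w=vq$. The piece $H_{w,e}$ is the concatenation of the $L_{w,e'}$, where $e'$ runs along $E_q$ from $e$ up to, but excluding, the next event of $E_v\cap E_q$. If there is no such event, $e'$ runs through the whole suffix. By (W2), the type of this piece is an FO property of the suffix of $E_q$ starting at $e$, labelled by letters and by the types of the $L_{w,e'}$. By (W1), this property is expressible with $\mathsf U_q$ alone. We then substitute the formulas from item 1 for $w$.

For item 3, $H_w$ consists of the heads of the children of $w$, followed by the $L_{w,e}$ for those $e\in E_q$ that precede all events of $E_v\cap E_q$. The types of the heads are given by induction. The type of the rest is an FO property of the labelled word $E_q$. By (W1), it is described by an initial statement, which can also test whether $E_q$ is empty. Now (W2) gives the type of $H_w$. The same argument, with all of $E_p$, gives the type of $W_p$. ∎
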